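\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\exend}{\hfill $\Diamond$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}_{\varrho}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cent}{cent}

\begin{document}

\title[Extended Symmetry Groups of Bijective Substitutions]{A Short Proof of the Realisation Theorem for Extended Symmetry Groups of Bijective Substitutions}
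\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B10, 37B52, 52C23, 20B27}
\keywords{Extended symmetries, automorphism groups, bijective substitutions, supertiles}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bustos, Luz and Ma\~nibo: if $G$ is a finite group and $P$ is a group of signed $d\times d$ permutation matrices, then $\Z^d\times G$ and $(\Z^d\rtimes P)\times G$ are the symmetry group and the extended symmetry group of some aperiodic, primitive, bijective substitution shift. The proof rests on one elementary lemma about images of supertiles, and needs neither recognisability nor any earlier description of these groups. The lemma also yields their criterion for a permutation of the alphabet to induce an extended symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Two groups are naturally attached to a $\Z^d$-subshift $\mathbb{X}$, namely the centraliser $\mathcal{S}(\mathbb{X})$ and the normaliser $\mathcal{R}(\mathbb{X})$ of the shift action among the homeomorphisms of $\mathbb{X}$. The first is the \emph{symmetry group}, or automorphism group. The second is the \emph{extended symmetry group}, which also records the reflections and rotations that the system admits; see \cite{BRY} for background and \cite{Cab,CabP,BLM2,GP} for more recent work.

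For bijective substitutions, the study of symmetries goes back to Coven \cite{C}; see also \cite{LMe,HP} and, in higher dimensions, \cite{Frank}. In dimension one, every finite group occurs as the symmetry group modulo shifts \cite{LMe,DDMP}. Bustos \cite{B} showed that the linear part of an extended symmetry must lie in the hyperoctahedral group $W_d$. Bustos, Luz and Ma\~nibo \cite{BLM} then proved that any finite group $G$ and any $P\leqslant W_d$ can be prescribed simultaneously, in the sense that
\[
\mathcal{S}(\X)\simeq\Z^d\times G\qquad\text{and}\qquad\mathcal{R}(\X)\simeq(\Z^d\rtimes P)\times G
\]
for a suitable aperiodic, primitive, bijective substitution $\varrho$.

It is easy to build the desired symmetries into a substitution. The difficulty is to show that there are no others, and this involves two questions.
\begin{enumerate}
\item Why does the linear part of an extended symmetry lie in $W_d$?
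\item Why does an extended symmetry send supertiles to supertiles, and act letter by letter up to a shift?
\end{enumerate}
In \cite{BLM}, the first is answered by the theorem of Bustos, whose proof analyses points with fractures. The second is handled with Solomyak's recognisability theorem \cite{Sol} and the known description of $\mathcal{S}(\X)$. Aperiodicity is obtained from a proximality theorem for Delone sets \cite[Thm.~5.1]{BG}. The more general results of Cabezas \cite{Cab} on normalisers rely on recognisability and on nondeterministic directions.

Here, both questions are answered by Lemma~\ref{lem:supertile}, which says that the image of the interior of a supertile cannot meet two supertiles, as this would create a period. A large cube can only fit in this way if the linear part is in $W_d$ and the offset is bounded. From the lemma, we derive the criterion of \cite{BLM} for letter exchanges in Theorem~\ref{thm:criterion} and a formula for $\mathcal{R}(\X)$ in Theorem~\ref{thm:centred}. The realisation theorem follows as Theorem~\ref{thm:main}, and Theorem~\ref{thm:twisted} extends it from $P\times G$ to any finite group that acts through $W_d$. The only results we quote without proof are the textbook consequences of primitivity in Fact~\ref{fact:primitive}.

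Several ingredients are borrowed. That one letter determines its supertile, so that a block code induces a map between large supertiles, is the basis of the arguments in \cite{B} and \cite[Prop.~19]{BLM}, which follow \cite{C}. Our addition is to apply this to \emph{every} supertile that the image meets, and to compare the results. The use of the pigeonhole principle across levels is in the spirit of \cite{HP,ST}. Columns given by group multiplication appear in \cite{LMe,DDMP}, and the idea of marking a $P$-orbit inside a free $W_d$-orbit is from \cite{BLM}.

\section{Bijective block substitutions}

\subsection{Setting and basic properties}

Fix a finite alphabet $\A$ and a dimension $d\geqslant1$. All intervals below are intervals of integers. The shift acts on $\A^{\Z^d}$ by $(\sigma_{\bs n}x)_{\bs q}=x_{\bs q+\bs n}$. Let $R\subset\Z^d$ be a box with $L_j\geqslant2$ points along its $j$-th side, and put $Q=\mathrm{diag}(L_1,\dots,L_d)$. The translates $Q\bs q+R$ with $\bs q\in\Z^d$ partition $\Z^d$.

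A \emph{bijective block substitution} $\varrho$ with support $R$ is a family of permutations $\varrho_{\bs i}\in\Sym(\A)$, $\bs i\in R$, called its \emph{columns}. It acts on $\A^{\Z^d}$ by
\[
\varrho(x)_{Q\bs q+\bs i}=\varrho_{\bs i}(x_{\bs q})\qquad(\bs q\in\Z^d,\ \bs i\in R).
\]
This map is continuous and injective, and $\varrho\circ\sigma_{\bs n}=\sigma_{Q\bs n}\circ\varrho$. The power $\varrho^k$ is again a bijective block substitution, with matrix $Q^k$ and support $R^{(k)}=R+QR+\dots+Q^{k-1}R$. The restriction of $\varrho^k(x)$ to $R^{(k)}$ depends only on the letter $a=x_{\bs0}$, and is called the level-$k$ \emph{supertile} $\varrho^k(a)$.

A finite pattern is \emph{legal} if a translate of it occurs in a supertile. The \emph{hull} $\X$ consists of the configurations whose finite patterns are all legal. We call $\varrho$ \emph{primitive} if, for some $k$, each level-$k$ supertile contains all letters, and \emph{aperiodic} if no point of $\X$ has a non-zero period. The following is standard; see \cite{Q,Frank,BG}.

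\begin{fact}\label{fact:primitive}
If $\varrho$ is primitive, then $\X$ is a non-empty minimal subshift, and each of its points contains every legal pattern, in particular every letter. Moreover, $\varrho(\X)\subseteq\X$, and all powers of $\varrho$ are primitive and have the same hull. \qed
\end{fact}

The set $\bigcup_{\bs i\in R}\sigma_{\bs i}\varrho(\X)$ is non-empty, closed and shift-invariant, so it equals $\X$ by minimality. Hence
\begin{equation}\label{eq:desub}
\text{for each $z\in\X$, there are $\bs t\in\Z^d$ and $y\in\X$ with $\sigma_{\bs t}z=\varrho(y)$.}
\end{equation}
No uniqueness of this decomposition will be needed.

A \emph{domino} in direction $\bs e_j$ is a pattern $ab$ with $a$ at $\bs0$ and $b$ at $\bs e_j$. In dimension one, the next criterion is known; see \cite[Prop.~5]{BLM}.

\begin{proposition}\label{prop:aperiodic}
Let $\varrho$ be a primitive, bijective block substitution. If, in each direction $\bs e_j$, there are legal dominoes $ab$ and $ab'$ with $b\neq b'$, then $\varrho$ is aperiodic.
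\end{proposition}

\begin{proof}
Suppose that some point of $\X$ has a period $\bs v\neq\bs0$. By minimality, all points have this period. Changing the sign of $\bs v$ if necessary, we have $v_j>0$ for some $j$. Passing to a power of $\varrho$, we may assume that all side lengths of $R$ exceed $\|\bs v\|_\infty$. Then $\bs v-Q\bs e_j\in R-R$, so $\bs i+\bs v=Q\bs e_j+\bs i'$ for some $\bs i,\bs i'\in R$. For every $x\in\X$, we get
\[
\varrho_{\bs i}(x_{\bs0})=\varrho(x)_{\bs i}=\varrho(x)_{\bs i+\bs v}=\varrho_{\bs i'}(x_{\bs e_j}).
\]
Thus $x_{\bs0}$ determines $x_{\bs e_j}$, contrary to the hypothesis.
\end{proof}

\subsection{Symmetries and extended symmetries}

Let $\varrho$ be aperiodic and primitive. The group $\mathcal{R}(\X)$ consists of the homeomorphisms $f$ of $\X$ for which there is a matrix $A\in\mathrm{GL}(d,\Z)$ with
\[
f\circ\sigma_{\bs n}=\sigma_{A\bs n}\circ f\qquad\text{for all }\bs n\in\Z^d.
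\]
By aperiodicity, $A$ is unique. We call it the \emph{linear part} of $f$. The subgroup $\mathcal{S}(\X)$ consists of the elements with linear part $\mathbb{I}$.

By compactness, there is an $r\geqslant0$ such that $f(x)_{\bs0}$ is a function of the restriction of $x$ to $[-r,r]^d$. We call any such $r$ a \emph{radius} of $f$. Since $f(x)_{A\bs n}=f(\sigma_{\bs n}x)_{\bs0}$, the letter $f(x)_{A\bs n}$ is the same function of the pattern of $x$ on $\bs n+[-r,r]^d$.

For $A\in\mathrm{GL}(d,\Z)$ and $\pi\in\Sym(\A)$, define a homeomorphism $f_{A,\pi}$ of $\A^{\Z^d}$ by
\[
f_{A,\pi}(x)_{A\bs n}=\pi(x_{\bs n}).
\]
These maps satisfy
\begin{equation}\label{eq:relations}
f_{A,\pi}\circ f_{B,\tau}=f_{AB,\pi\tau}\qquad\text{and}\qquad f_{A,\pi}\circ\sigma_{\bs n}=\sigma_{A\bs n}\circ f_{A,\pi}.
\end{equation}
If $f_{A,\pi}$ maps $\X$ onto itself, it is thus an element of $\mathcal{R}(\X)$ with linear part $A$ and radius $0$. Finally, $W_d\leqslant\mathrm{GL}(d,\Z)$ denotes the \emph{hyperoctahedral group} of signed permutation matrices.

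\section{Extended symmetries of substitution shifts}

\subsection{Images of supertiles}

Throughout this subsection, $\varrho$ is an aperiodic, primitive, bijective block substitution.

\begin{lemma}\label{lem:supertile}
Let $f\in\mathcal{R}(\X)$ have radius $r$ and linear part $A$, with $AQ=QA$. Suppose that $I=\{\bs n\mid\bs n+[-r,r]^d\subseteq R\}$ is non-empty. Then, for each $x\in\X$, there are $\bs t\in\Z^d$ and $\tau\in\Sym(\A)$ such that
\[
AI\subseteq\bs t+R\qquad\text{and}\qquad\sigma_{\bs t}f(\varrho(x))=\varrho(f_{A,\tau}(x)).
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:desub}, we can write $\sigma_{\bs t}f(\varrho(x))=\varrho(y)$ with $y\in\X$. Fix $\bs n\in I$, and write $A\bs n=\bs t+Q\bs u_{\bs n}+\bs i$ with $\bs u_{\bs n}\in\Z^d$ and $\bs i\in R$. For all $\bs q\in\Z^d$, we have
\[
f(\varrho(x))_{A(Q\bs q+\bs n)}=\varrho(y)_{Q(A\bs q+\bs u_{\bs n})+\bs i}=\varrho_{\bs i}(y_{A\bs q+\bs u_{\bs n}}).
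\]
The left-hand side depends on $\bs q$ only through the letter $x_{\bs q}$, because the window $Q\bs q+\bs n+[-r,r]^d$ lies in $Q\bs q+R$, where $\varrho(x)$ shows the supertile $\varrho(x_{\bs q})$. As $\varrho_{\bs i}$ is invertible, there is a map $\tau_{\bs n}\colon\A\to\A$ with
\begin{equation}\label{eq:letter}
y_{A\bs q+\bs u_{\bs n}}=\tau_{\bs n}(x_{\bs q})\qquad\text{for all }\bs q\in\Z^d.
\end{equation}
Since $y$ contains every letter, $\tau_{\bs n}$ is onto, and hence a permutation.

Now compare Eq.~\eqref{eq:letter} for two points $\bs n,\bs n'\in I$. It shows that shifting $y$ by $\bs u_{\bs n}-\bs u_{\bs n'}$ has the same effect as applying $\tau_{\bs n}\tau_{\bs n'}^{-1}$ to each letter of $y$. So $|\A|!\,(\bs u_{\bs n}-\bs u_{\bs n'})$ is a period of $y$. By aperiodicity, all $\bs u_{\bs n}$ are equal to one vector $\bs u$. Replacing $\bs t$ by $\bs t+Q\bs u$ and $y$ by $\sigma_{\bs u}y$, we may assume that $\bs u=\bs0$. Then $AI\subseteq\bs t+R$, and Eq.~\eqref{eq:letter} reads $y=f_{A,\tau_{\bs n}}(x)$.
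\end{proof}

The case $r=0$ gives the criterion of \cite[Thms.~22 and~30]{BLM}, up to the convention of writing $\pi$ or $\pi^{-1}$. If $A\in W_d$ commutes with $Q$, then $AR$ has the same side lengths as $R$, so there is a unique $\bs s\in\Z^d$ with $AR+\bs s=R$.

\begin{theorem}\label{thm:criterion}
Let $A\in W_d$ commute with $Q$, and suppose that $\varrho_{\bs\ell}=\varrho_{A\bs\ell+\bs s}=\id$ for some $\bs\ell\in R$. Then $f_{A,\pi}$ maps $\X$ onto itself if and only if $\pi\varrho_{\bs i}\pi^{-1}=\varrho_{A\bs i+\bs s}$ for all $\bs i\in R$.
\end{theorem}

\begin{proof}
For any $x\in\A^{\Z^d}$ and $\tau\in\Sym(\A)$, the letters of $\sigma_{-\bs s}f_{A,\pi}(\varrho(x))$ and $\varrho(f_{A,\tau}(x))$ at the position $QA\bs q+A\bs i+\bs s$ are, respectively,
\begin{equation}\label{eq:compare}
\pi\varrho_{\bs i}(x_{\bs q})\qquad\text{and}\qquad\varrho_{A\bs i+\bs s}\,\tau(x_{\bs q}).
\end{equation}

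If the condition on the columns holds, taking $\tau=\pi$ gives $f_{A,\pi}\circ\varrho=\sigma_{\bs s}\circ\varrho\circ f_{A,\pi}$. By iteration, $f_{A,\pi}$ sends each supertile $\varrho^k(a)$ to a translate of $\varrho^k(\pi(a))$. So it maps $\X$ into itself, and onto itself because it has finite order.

Conversely, suppose that $f_{A,\pi}$ maps $\X$ onto itself, and apply Lemma~\ref{lem:supertile} with $r=0$ and any $x\in\X$. The inclusion $AR\subseteq\bs t+R$ forces $\bs t=-\bs s$, so the two letters in Eq.~\eqref{eq:compare} agree. As $x$ contains every letter, $\pi\varrho_{\bs i}=\varrho_{A\bs i+\bs s}\,\tau$ for all $\bs i\in R$. Taking $\bs i=\bs\ell$ shows that $\tau=\pi$.
\end{proof}

For the realisation theorem, it suffices to work in the following class, where every matrix commutes with $Q$.

\begin{definition}
We call $\varrho$ \emph{centred} if $R=[-m,m]^d$ for some $m\geqslant1$ and $\varrho_{\bs0}=\id$. In this case, we set
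\[
\varGamma_\varrho=\big\{(A,\pi)\in W_d\times\Sym(\A)\mid\pi\varrho_{\bs i}\pi^{-1}=\varrho_{A\bs i}\text{ for all }\bs i\in R\big\}.
\]
This is a subgroup of $W_d\times\Sym(\A)$, and it acts on $\Z^d$ through its first component.
\end{definition}

\begin{theorem}\label{thm:centred}
If $\varrho$ is centred, then $(\bs t,(A,\pi))\mapsto\sigma_{\bs t}\circ f_{A,\pi}$ is an isomorphism from $\Z^d\rtimes\varGamma_\varrho$ onto $\mathcal{R}(\X)$. The subgroup $\mathcal{S}(\X)$ corresponds to the elements with $A=\mathbb{I}$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:relations} and Theorem~\ref{thm:criterion} with $\bs\ell=\bs s=\bs0$, the map is a homomorphism into $\mathcal{R}(\X)$, and $\sigma_{\bs t}\circ f_{A,\pi}$ has linear part $A$. If $\sigma_{\bs t}\circ f_{A,\pi}$ is the identity on $\X$, then $A=\mathbb{I}$ and $|\A|!\,\bs t$ is a period, so $\bs t=\bs0$ and $\pi=\id$. It remains to prove surjectivity.

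We have $R^{(k)}=[-M_k,M_k]^d$ with $M_k\to\infty$. Since $\varrho(x)_{\bs0}=x_{\bs0}$, the configurations $\varrho^{k}(x)$ and $\varrho^{k+1}(x)$ agree on $R^{(k)}$. Hence $(\varrho^k(x))_{k\geqslant1}$ converges for every $x\in\A^{\Z^d}$. In particular, $\varrho$ has a fixed point $w\in\X$, and a configuration fixed by a power of $\varrho$ is fixed by $\varrho$.

Let $f\in\mathcal{R}(\X)$ have radius $r$ and linear part $A$. For each $k$ with $M_k>2r$, Lemma~\ref{lem:supertile}, applied to $\varrho^k$ and $w$, provides $\bs t$ and $\tau$, depending on $k$, such that
\[
A\,[-M_k+r,M_k-r]^d\subseteq\bs t+[-M_k,M_k]^d\qquad\text{and}\qquad\sigma_{\bs t}f(w)=\varrho^k(f_{A,\tau}(w)).
\]
Let $\alpha_j\geqslant1$ be the sum of the absolute values of the entries in the $j$-th row of $A$. On the smaller cube, the $j$-th coordinate of $A\bs n$ attains both values $\pm(M_k-r)\alpha_j$. Therefore,
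\[
(M_k-r)\,\alpha_j+|t_j|\leqslant M_k.
\]
As $M_k>2r$, this forces $\alpha_j=1$ and $|t_j|\leqslant r$. So $A\in W_d$, and there are only finitely many possibilities for the pair $(\bs t,\tau)$.

Choose two levels $k<k'$ with the same pair, and put $y=f_{A,\tau}(w)$. Then
\[
\varrho^k(y)=\sigma_{\bs t}f(w)=\varrho^{k'}(y).
\]
By injectivity, $y$ is fixed by $\varrho^{k'-k}$, and hence by $\varrho$. It follows that $\sigma_{\bs t}f(w)=y$. The continuous maps $\sigma_{\bs t}\circ f$ and $f_{A,\tau}$ thus both send $\sigma_{\bs n}w$ to $\sigma_{A\bs n}y$ for all $\bs n$, so they agree on $\X$ by minimality. Finally, $(A,\tau)\in\varGamma_\varrho$ by Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Realisation}

All that is left is to choose the columns so that $\varGamma_\varrho$ is the desired finite group.

\begin{theorem}[{\cite[Thm.~35]{BLM}}]\label{thm:main}
Let $d\geqslant1$, let $G$ be a finite group and let $P\leqslant W_d$. Then there is an aperiodic, primitive, bijective block substitution $\varrho$ in $\Z^d$ with
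\[
\mathcal{S}(\X)\simeq\Z^d\times G\qquad\text{and}\qquad\mathcal{R}(\X)\simeq(\Z^d\rtimes P)\times G.
\]
\end{theorem}

\begin{proof}
We first choose $\A$ and a non-trivial transitive group $H\leqslant\Sym(\A)$ whose centraliser $C$ in $\Sym(\A)$ is isomorphic to $G$. If $G$ is trivial, take $\A=\{1,2,3\}$ and $H=\Sym(\A)$. Otherwise, take $\A=G$ and let $H$ be the group of left multiplications. A permutation $\pi$ commutes with these exactly when $\pi(g)=g\,\pi(1)$ for all $g$, so $C$ is the group of right multiplications, and $C\simeq G$.

Write $H=\{\id,h_1,\dots,h_N\}$, and put $\bs p=(1,2,\dots,d)$ and $R=[-Nd-2,Nd+2]^d$. The points $cB\bs p$ with $1\leqslant c\leqslant N$ and $B\in W_d$ are pairwise distinct, since the maximum norm determines $c$, and $B\bs p$ determines $B$. Define a centred substitution by
\[
\varrho_{\bs i}=\begin{cases}h_c,&\text{if $\bs i=cB\bs p$ with $1\leqslant c\leqslant N$ and $B\in P$},\\ \id,&\text{otherwise}.\end{cases}
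\]

Every element of the transitive group $H$ is a column, so each $\varrho(a)$ contains all letters, and $\varrho$ is primitive. Next, take a letter $a$ with $h_1(a)\neq a$. The two outer layers of $R$ carry identity columns. In $\varrho(a)$, the line through $\bs p$ in direction $\bs e_j$ therefore begins with $aa$ and later contains $h_1(a)$. So it contains the dominoes $aa$ and $ab$ for some $b\neq a$, and $\varrho$ is aperiodic by Proposition~\ref{prop:aperiodic}.

If $(A,\pi)\in\varGamma_\varrho$, then $\varrho_{A\bs p}=\pi h_1\pi^{-1}\neq\id$, and hence $A\in P$. For $A\in P$, we have $\varrho_{A\bs i}=\varrho_{\bs i}$ for all $\bs i$, so $(A,\pi)\in\varGamma_\varrho$ if and only if $\pi\in C$. Thus $\varGamma_\varrho=P\times C$, where $C\simeq G$ acts trivially on $\Z^d$. The claim now follows from Theorem~\ref{thm:centred}.
\end{proof}

\begin{example}
Let $d=1$ and let $G$ have order $2$, with letters $a$ and $b$. For trivial $P$, the construction gives $a\mapsto aaaabaa$, $b\mapsto bbbbabb$, whose hull has no reversing symmetry. For $P=\{\pm1\}$, it gives $a\mapsto aababaa$, $b\mapsto bbababb$. For $d=2$ and the group $P$ of rotations of the square, the support is $[-4,4]^2$, and the letters are swapped exactly at $\pm(1,2)$ and $\pm(2,-1)$. \exend
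\end{example}

The same method allows the letter exchanges and the linear parts to interact in any prescribed way. This is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:twisted}
Let $\varGamma$ be a finite group and $\psi\colon\varGamma\to W_d$ a homomorphism with kernel $K$. Then there is an aperiodic, primitive, bijective block substitution $\varrho$ in $\Z^d$ with
\[
\mathcal{S}(\X)\simeq\Z^d\times K\qquad\text{and}\qquad\mathcal{R}(\X)\simeq\Z^d\rtimes_\psi\varGamma.
\]
\end{theorem}

\begin{proof}
Let $\varGamma$ act on $\A=\varGamma\times\{1,2,3\}$ by left multiplication on the first factor. Then $K$ acts freely with at least three orbits. Put $H=\cent_{\Sym(\A)}(K)$. If $a$ and $b$ lie in different $K$-orbits, $H$ contains the involution $\iota_{a,b}$ that swaps $\kappa a$ with $\kappa b$ for all $\kappa\in K$ and fixes all other letters. Hence $H$ is transitive.

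We claim that the centraliser of $H$ is $K$. It clearly contains $K$. Let $\pi$ centralise $H$, and fix a letter $a$. If $\pi(a)\notin Ka$, choose $b$ in a third orbit. Then $\iota_{\pi(a),b}$ fixes $a$ and moves $\pi(a)$, so it does not commute with $\pi$, a contradiction. So $\pi(a)=\kappa a$ for some $\kappa\in K$. Since $\pi$ and $\kappa$ both commute with the transitive group $H$, they are equal.

Take $h_1,\dots,h_N$, $\bs p$ and $R$ as in the proof of Theorem~\ref{thm:main}. Set
\[
\varrho_{c\,\psi(\gamma)\bs p}=\gamma h_c\gamma^{-1}\qquad(1\leqslant c\leqslant N,\ \gamma\in\varGamma),
\]
and let all other columns be the identity. This is well defined because $K$ centralises $H$. Primitivity and aperiodicity follow exactly as before, and $(\psi(\gamma),\gamma)\in\varGamma_\varrho$ for all $\gamma\in\varGamma$. Conversely, let $(A,\pi)\in\varGamma_\varrho$. Then $\varrho_{A\bs p}\neq\id$, so $A=\psi(\gamma)$ for some $\gamma$. Now $(\mathbb{I},\gamma^{-1}\pi)\in\varGamma_\varrho$, so $\gamma^{-1}\pi$ centralises $H$ and lies in $K$. Thus $\pi\in\varGamma$ and $\psi(\pi)=A$. We conclude that $\varGamma_\varrho$ is the graph of $\psi$, and Theorem~\ref{thm:centred} applies.
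\end{proof}

\begin{remark}
Taking $\varGamma=G\rtimes P$ with $P\leqslant W_d$ gives $\mathcal{R}(\X)\simeq(\Z^d\times G)\rtimes P$ for any prescribed action of $P$ on $G$; compare \cite[Thm.~41]{BLM}. Letting $\varGamma=C_9$ permute three coordinates cyclically gives the group $\Z^3\rtimes C_9$ of \cite[Ex.~37]{BLM}. \exend
\end{remark}

\section{Concluding remarks}

Theorems~\ref{thm:centred} and~\ref{thm:twisted} together show that the extended symmetry groups of aperiodic, primitive, centred bijective substitutions are exactly the groups $\Z^d\rtimes_\psi\varGamma$ with $\varGamma$ finite and $\psi(\varGamma)\leqslant W_d$. We have made no attempt to minimise the size of the support.

Lemma~\ref{lem:supertile} needs the linear part to commute with $Q$. This is automatic for cubic supports, which is all that the realisation theorem requires. We do not reprove the results of \cite{B,Cab} on arbitrary linear parts for other supports. Bijectivity, which is used to pass from one letter of the image to its whole supertile, cannot simply be dropped: there are substitution shifts for which every matrix in $\mathrm{GL}(2,\Z)$ is a linear part \cite{CabP}.

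\end{document}
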